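\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\Sg}{\mathbb S_2}
\newcommand{\So}{\mathbb S_2^1}
\newcommand{\Gg}{\mathbb G_2}
\newcommand{\Go}{\mathbb G_2^1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\overline H}
\newcommand{\tk}{\widetilde k}
\newcommand{\te}{\widetilde e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

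\title[The $K(2)$-local sphere and half sphere at $p=2$]{The Adams--Novikov $E_2$-terms of the $K(2)$-local sphere and half sphere at $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be Morava $E$-theory of height two at the prime $2$, let $\Gg$ be the extended Morava stabilizer group and let $\Go$ be its norm one subgroup. We determine the abelian groups $H^s(\Go,E_t)$ and $H^s(\Gg,E_t)$ for all $s$ and $t$, with all additive extensions resolved. The answer is read off from the binary digits of $\lfloor t/6\rfloor$. We also determine the action of $\Gg/\Go$ on $H^*(\Go,E_t)$. It is non-trivial exactly when $t\equiv0,2,4$ modulo $24$ and $t\neq0,2,4$. The input is Beaudry's computation of the algebraic duality spectral sequence for the mod $2$ Moore spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{B2}, Beaudry computed an associated graded for the mod $2$ cohomology of the norm one subgroup of the Morava stabilizer group. We carry that computation from the Moore spectrum to the sphere, and from the norm one subgroup to the whole group. We refer to \cite{B1,B2} for more background.

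\subsection{Background}
Let $p=2$ and let $E$ be the Morava $E$-theory of the curve $y^2+y=x^3$ over $\F_4$. Then $E_*\cong\W[\![u_1]\!][u^{\pm1}]$, where $|u|=-2$ and $\W=\Z_2[\omega]$ for a primitive third root of unity $\omega$. Let $\Sg$ be the automorphism group of the formal group of the curve and $\Gg$ its extension by the Galois group. The determinant induces a surjection $\zeta:\Gg\to\Z_2^\times/\{\pm1\}\cong\Z_2$. Its kernel is $\Go$, and $\So=\Sg\cap\Go$. The groups $H^*(\Gg,E_*)$ and $H^*(\Go,E_*)$ are the $E_2$-terms of the descent spectral sequences for $L_{K(2)}S^0$ and for the half sphere $E^{h\Go}$ \cite{DH}.

The element $\pi=1+2\omega$ of $\Sg$ maps to a generator of $\Z_2$. Writing $\theta=\pi-1$, there are exact sequences
\begin{equation}\label{wang}
0\to\coker\big(\theta\,|\,H^{s-1}(\Go,E_t)\big)\to H^s(\Gg,E_t)\to\ker\big(\theta\,|\,H^{s}(\Go,E_t)\big)\to0,
\end{equation}
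in which the first map is multiplication by $\zeta$. The same holds for $\Sg$ and $\So$, with any coefficients.

The main theorem of \cite{B2} describes the $E_\infty$-term of the algebraic duality spectral sequence (ADSS) for $H^*(\So,E_*/2)$. Using it, Beaudry, Goerss and Henn \cite{BGH} treated $E_0$ and the $v_1$-localization. Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska \cite{BBGHPS} then computed $H^*(\Go,E_t)$ and $H^*(\Gg,E_t)$ for $0\le t<12$, and stated the extension to all $t$ as an open problem. That problem, as far as cohomology is concerned, is the one solved here.

There is an older line of work based on the chromatic spectral sequence. Shimomura computed the divided $\beta$-family \cite{Sh81} and the Adams--Novikov $E_2$-term for $L_2V(0)$ \cite{Sh99}, and Shimomura and Wang \cite{SW} computed it for $L_2S^0$. Information on $H^*(\Gg,E_*)$ can be extracted from \cite{SW}, although that method does not pass through $\Go$ or the action of $\pi$. We do not use these computations and have not compared our answer with \cite{SW} term by term. For larger primes, see \cite{SY,Beh12,PV}.

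\subsection{Statement of Results}
Write $\ord$ for the $2$-adic valuation, with $\ord0=\infty$, and put $V(n)=\ord n+2$. We write the $2$-adic expansion of an integer with its units digit on the right, so that negative integers begin with infinitely many ones. A \emph{run} is a maximal string of consecutive ones. Let $\#_{01}(M)$ and $\#_{10}(M)$ be the numbers of occurrences of $01$ and of $10$ in the expansion of $M$.

The groups $E_t$ vanish for $t$ odd, and the cohomology for $t=0,2,4$ is in \cite{BBGHPS}. The next result covers all other degrees.

\begin{thm}\label{main1}
Let $n\neq0,1,2$, and let $\epsilon$ be $1$ if $n>0$ and $0$ if $n<0$. The groups $H^s(\Go,E_{2n})$ are finite. The numbers $\rho_s$ of their non-trivial cyclic summands satisfy
\[
\sum_s\rho_sT^s=\frac{\epsilon(T+T^2+T^3)+\#_{01}\big(\lfloor\frac n6\rfloor\big)\,T^2+\#_{10}\big(\lfloor\frac{n-3}6\rfloor\big)\,T^3}{1-T}+\frac{C_n(T)}{1-T^4},
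\]
where $C_n$ depends on $n$ modulo $12$ as follows:
\[
\begin{array}{c|c|c|c|c|c}
0&1&2&4,5,8&6,9,10&3,7,11\\\hline
2T^3+2T^4+T^6&T^3+2T^4+T^5&T^2+2T^4+2T^5&T^2+T^5&T^3+T^6&0
\end{array}
\]
If $n$ is odd, all the summands have order $2$. If $n$ is even, put $V=V(n)$ and $m=\lfloor n/3\rfloor$. Then $H^*(\Go,E_{2n})$ is the direct sum of groups of order $2$ and of the following groups, where $l$ ranges over the integers $l\geq0$.
\begin{enumerate}[(a)]
\item If $n>0$, a copy of $\Z/2^V$ in $H^1$.
\item For each run of $m$ that does not contain the units digit, of length $\ell\le\infty$, put $c=\min(\ell,V)$. The run contributes $\Z/2^c$ to $H^2$ if $\ell$ is finite. It contributes $\Z/2^{c-1}$ to $H^3$ if $m$ is even and it is the rightmost run, and $\Z/2^c$ to $H^3$ otherwise.
\item If $n\equiv10$ modulo $12$ and $n\neq-2$, a copy of $\Z/8$ in $H^2$.
\item If $n\equiv0$ modulo $12$, copies of $\Z/2^V$ in $H^3$, of $\Z/4$ in $H^{4l+4}$ and of $\Z/8$ in $H^{4l+7}$.
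\item If $n\equiv2$ modulo $12$, copies of $\Z/4$ in $H^{4l+4}$ and of $\Z/8$ in $H^{4l+5}$.
\end{enumerate}
\end{thm}

Let $\eta\in H^1(\Gg,E_2)$ and $k\in H^4(\Gg,E_0)$ be the usual classes, recalled in Section~\ref{prelim}. Let $\beta_{4a}\in H^2(\Gg,E_{24a-2})$ be the Greek letter element defined by $v_2^{4a}/2v_1$.

\begin{thm}\label{main2}
The sequence \eqref{wang} splits for all $s$ and $t$. The map $\theta$ on $H^s(\Go,E_{2n})$ is zero unless
\[
n=12a+c,\qquad s=4l+3+c,\qquad a\neq0,\quad c\in\{0,1,2\},\quad l\geq0.
\]
In these cases its image has order $2$ and is generated by $k^l\eta^{c+1}\beta_{4a}$. Its kernel and cokernel are obtained from $H^s(\Go,E_{2n})$ as follows:
\[
\begin{array}{c|l|l}
c&\ker\theta&\coker\theta\\\hline
0&\text{halve the order of the summand in (d)}&\text{delete one }\Z/2\\
1&\text{delete one }\Z/2&\text{delete one }\Z/2\\
2&\text{delete one }\Z/2&\text{replace }\Z/8\text{ by }\Z/4
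\end{array}
\]
\end{thm}

Together, the two theorems give $H^s(\Gg,E_t)$ as an abelian group. For example, $H^3(\Go,E_{24})\cong\Z/16\oplus(\Z/2)^5$, while $H^3(\Gg,E_{24})\cong\Z/8\oplus(\Z/2)^8$. Since $E_*$ is torsion free, they also give the $E_2$-term of every $K(2)$-local Moore spectrum, by the universal coefficient theorem. The exceptional degrees in Theorem~\ref{main2} lie outside the range of \cite{BBGHPS}. They have the following consequence.

\begin{cor}
For $a\neq0$, the class $\eta\beta_{4a}$ restricts non-trivially to $\Go$, but $\zeta\eta\beta_{4a}=0$. The groups $H^*(\Gg,E_t)$ and $H^*(\Go,E_t)\otimes\Lambda(\zeta)$ are isomorphic unless $t\equiv0,2,4$ modulo $24$ and $t\neq0,2,4$, in which case they are not.
\end{cor}

The summands of $H^2$ in (b) and (c) are not new: they are Shimomura's divided $\beta$-family \cite{Sh81}, see also \cite{BO}. Our method is to attach a small complex of cochains to each fraction $\Delta^a/c_4^b$. It builds on the Greek letter construction of \cite{MRW} and on its modular interpretation in \cite{Beh09,BO}. The use of the coboundary of $c_4$ is taken from \cite{MR,B2}. We do not determine the ring structure or the differentials of the descent spectral sequence, so the homotopy groups of $L_{K(2)}S^0$ remain open.

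\subsection{Organization of the paper}
Section~\ref{adss} recalls the mod $2$ computation and reduces the problem to the construction of certain classes modulo powers of $2$. Section~\ref{action} contains the estimates for the group action. In Section~\ref{zero} we construct the classes that account for the row $q=0$ of the ADSS, and find the one that $\pi$ moves. Section~\ref{modtwo} determines the action of $\pi$ modulo $2$. Section~\ref{end} treats the remaining rows and proves the theorems.

\section{The algebraic duality spectral sequence}\label{adss}

\subsection{Preliminaries}\label{prelim}
By \cite[Lemma 1.32]{BG}, $H^*(\Sg,E_*)\cong\W\otimes H^*(\Gg,E_*)$, and likewise for the norm one subgroups. We therefore work with $\Sg$ and $\So$, and replace $\Z/2^c$ by $\W/2^c$. We say that $E_{2n}$ has \emph{weight} $n$, and put
\[
\bH^s_n=H^s(\So,E_{2n}/2).
\]
A class on $\So$ is \emph{invariant} if $\theta$ kills it, that is, if it extends to $\Sg$. We suppress signs and units when naming generators.

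Let $G_{24}=Q_8\rtimes C_3$ be the automorphism group of the curve, with $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Let $C_2=\{\pm1\}$, $C_6=C_2\times C_3$, $G_{24}'=\pi G_{24}\pi^{-1}$ and $\alpha=(1-2\omega)/\sqrt{-7}\in\So$. We use the following facts from \cite[Section 2]{B1}. The group $\Sg$ is topologically generated by $G_{24}$, $\alpha$ and $\pi$. It splits as $K\rtimes G_{24}$, where $K$ is an orientable Poincar\'e duality group of dimension $4$ containing $\alpha$ and $\pi$, and hence normally generated by them. The groups $Q_8$ and $\pi Q_8\pi^{-1}$ are not conjugate in $\So$. We call pullback along $\Sg\to G_{24}$ \emph{inflation}.

Put $X=u_1^3$, $v_1=u_1u^{-1}$ and $v_2=u^{-3}$. The elements
\[
c_4=9u^{-4}u_1(X+8),\qquad c_6=27u^{-6}(X^2-20X-8),\qquad\Delta=27u^{-12}(X-1)^3
\]
and $j=c_4^3/\Delta$ are fixed by $G_{24}$, and $c_4^3-c_6^2=1728\Delta$. We use the connecting maps
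\[
\delta_c:H^s(-,E_{2n}/2^c)\to H^{s+1}(-,E_{2n}),\qquad
\partial:H^s(-,E_{2n}/(2^c,u_1^\infty))\to H^{s+1}(-,E_{2n}/2^c),
\]
and the Bockstein $\beta$, which is the reduction of $\delta_1$ modulo $2$.

The following classes are defined on $\Sg$. Let $\chi\in H^1(\Sg,\F_2)$ be the determinant modulo $4$, so that $\chi(\alpha)=\chi(\pi)=1$ and $\chi(G_{24})=0$. Let $\eta=\delta_1(v_1)$ and $\nu=\delta_2(v_1^2)$. Let $k$ be the inflation of a generator of $H^4(G_{24},\Z_2)\cong\Z/8$, and let $\tk\in H^3(\Sg,\Z/8)$ be the inflated class with $\delta_3\tk=k$. Modulo $2$, there are classes
\begin{equation}\label{greek}
\partial(v_2^{4a+1}/v_1),\qquad\partial(v_2^{4a+2}/v_1^2),\qquad\partial(v_2^{4a+3}/v_1),
\end{equation}
the first being $\nu$ when $a=0$. On $G_{24}$ they restrict to $\nu\Delta^a$, $x\Delta^a$ and $y\Delta^a$, for classes $x$ and $y$ of weights $4$ and $8$.

The ring $H^*(G_{24},E_*/2)$ is computed in \cite[Appendix A]{B2}. It satisfies $\eta^4=v_1^4k$. Its $v_1$-torsion has as a basis the following \emph{sporadic} classes, multiplied by $k^l\Delta^a$. The subscripts are the weights modulo $12$.
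\[
\begin{array}{ll}
\text{degree }1:&(\nu)_2,\ (x)_4,\ (v_1x)_5,\ (y)_8\\
\text{degree }2:&(\nu^2)_4,\ (\eta x)_5,\ (v_1\eta x)_6,\ (x^2)_8,\ (v_1x^2)_9,\ (\nu y)_{10}\\
\text{degree }3:&(\nu^3)_6,\ (\eta x^2)_9,\ (v_1\eta x^2)_{10},\ (\nu^2y)_0.
\end{array}
\]
On $G_{24}$, the class $\tk$ reduces to $\nu^2y\Delta^{-1}$. From \cite[Section 2]{BBGHPS} we take $\beta x=\nu^2$, $\beta y=x^2$, $j\nu=0$ and
\begin{equation}\label{G24}
H^4(G_{24},E_{24a})=\W[\![j]\!]/(8,2j)\{k\Delta^a\},\qquad H^5(G_{24},E_{24a+4})=\W/4\{k\nu\Delta^a\}.
\end{equation}

\subsection{The mod 2 computation}
Let $F_0=G_{24}$, $F_1=F_2=C_6$ and $F_3=G_{24}'$. The algebraic duality resolution of $\Z_2$ has terms $\mathscr C_p=\Z_2[\![\So/F_p]\!]$. It gives the ADSS
\[
E_1^{p,q}=H^q(F_p,M)\Longrightarrow H^{p+q}(\So,M),
\]
whose filtration we denote by $\cF^p$. On $E_1^{0,0}$ the differential is $1-\alpha$. On $E_1^{2,0}$ it is $\pi\tr(1-\alpha^{-1})\pi^{-1}$, where $\tr=1+\mathbf i+\mathbf j+\mathbf k$ \cite[Theorem 1.1.1]{B2}. The ADSS commutes with $\beta$, and classes on $\So$ act on it through their restrictions to the $F_p$ \cite[Section 4.1]{B2}. In particular, a class that vanishes on $C_6$ multiplies $\cF^1$ into $\cF^2$ and $\cF^2$ into $\cF^3$. We let $e\in H^3(\So,\Z_2)$ be the class of $1\in E_1^{3,0}$.

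For $M=E_*/2$ we have $E_1^{p,*}=E_1^{p,0}[h]$ when $p=1,2$, with $\eta=v_1h$ and $k=h^4$. Put
\[
L(a)=6\cdot2^{\ord a},\qquad N(a)=4a-2^{\ord a+1}\quad(a\neq0),\qquad L(0)=\infty.
\]
We rename the generators $\overline b_N$ and $\overline\Delta_a$ of \cite{B2} as $b_N'$ and $e_a$.

\begin{thm}[{Beaudry \cite[Theorems 1.2.1 and 1.2.2]{B2}}]\label{beaudry}
For $M=E_*/2$, the $\F_4[v_1]$-modules $E_1^{p,0}$ have topological bases $\Delta^a$, $b_N$, $b_N'$ and $e_a$, for $p=0,1,2,3$ respectively. Modulo $v_1$, $b_N\equiv b_N'\equiv v_2^N$ and $e_a\equiv v_2^{4a}$. The non-zero differentials on basis elements are
\begin{align*}
d_1\Delta^a&=v_1^{L(a)}b_{N(a)}&&(a\neq0),\tag{D0}\\
d_1b_{4a+1}&=v_1^{L(a)}b'_{N(a)+1}&&(a\neq0),\tag{D1}\\
d_1b_{4a-2^i}&=v_1^{3\cdot2^i}b'_{4a-2^{i+1}}&&(0\le i\le\ord a),\tag{D2}\\
d_1b'_{4a+1-2^i}&=v_1^{3\cdot2^i+3}e_{a-2^{i-1}}&&(1\le i\le\ord a).\tag{D3}
\end{align*}
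The ADSS collapses at $E_2$. The $E_\infty$-term is free over $\F_4[k]$ on the following classes, where $0\le q\le3$, $t\geq0$ and $a\neq0$.
\begin{itemize}
\item For $p=0$: $\eta^qv_1^t$, and the sporadic classes times all powers of $\Delta$.
\item For $p=1$: $h^qv_1^tb_0$, $h^qv_1^tb_1$, and $h^qv_1^tb_{N(a)}$ with $t<L(a)+q$.
\item For $p=2$: $h^q$ times the monomial basis of $E_2^{2,0}$.
\item For $p=3$: $\eta^qv_1^te_0$, $\eta^qv_1^te_a$ with $t<L(a)+3-q$, and a second copy of the sporadic classes times all powers of $\Delta$.
\end{itemize}
\end{thm}

Here $b_0=\chi$, $e_0=e$, and $v_1b_1$ is the reduction of $d_1(c_4)/16$. Also $b_0'=\beta\chi=\chi^2$, because the middle map of the resolution has augmentation $2$ times a unit \cite[Theorem 1.2.6]{B1}. Each $\bH_n^s$ is finite.

Let $\F_4(n)=E_{2n}/(2,u_1)$. Multiplication by $v_2$ identifies $\F_4(n)$ with $\F_4(n+3)$.

\begin{lem}\label{residue}
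\begin{enumerate}[(a)]
\item Let $n\equiv1$, respectively $2$, modulo $3$. Then $H^s(\So,\F_4(n))$ vanishes for $s=0,3$ and injects into $H^s(G_{24},\F_4(n))$ for $s=1,2$. Up to powers of $v_2$, it is spanned by $\eta$, respectively $\nu$, for $s=1$, and by $\eta e$, respectively $\nu e$, for $s=4$.
\item Modulo $(2,v_1)$ we have $\nu^3=v_2\eta^3$, $\tk\eta=0$, $\chi\eta=\chi\nu=0$ on $\Sg$, and $\eta^3e\neq0$ on $\So$.
\item Modulo $(2,v_1^2)$ we have $\eta^4=0$ on $\Sg$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the columns $p=1,2$ of the ADSS vanish. The groups $H^q(G_{24},\F_4(n))$ are zero for $q\equiv0,3$ modulo $4$ and have dimension one otherwise \cite[Appendix A]{B2}. This gives (a). It also shows that $\eta$ and $\nu$ are inflated modulo $(2,v_1)$, so the first two relations in (b) follow from the same relations on $G_{24}$.

The class $\chi\eta$ vanishes on $G_{24}$, hence on $\So$, so it is a multiple of $\zeta\eta$. Restrict to the subgroup $C_4\times\Z_2$ generated by $\mathbf i$ and $1+2\mathbf i$. These elements have determinants $1$ and $5$. So $\chi$ restricts to zero and $\zeta\eta$ does not, and $\chi\eta=0$. The same argument applies to $\chi\nu$. In weight $2$ and degree $6$, the $E_\infty$-term has no $v_1$-torsion. Hence $\eta^3e$, which is not divisible by $v_1$ in $E_\infty$, is not divisible by $v_1$ in $\bH$.

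The group $K$ acts trivially on $E_*/(2,v_1^2)$ by \cite[Proposition 3.3.1]{B2}. With these coefficients, $\eta$ differs from the inflation of its restriction to $G_{24}$ by a multiple of $v_1$. So $\eta^4$ is the inflation of $v_1^4k=0$.
\end{proof}

\subsection{The Bockstein}
\begin{lem}\label{bock}
Let $n$ be even. In weight $n$, the homology of $E_\infty$ with respect to $\beta$ consists of the row $q=0$ and of the following classes, where $l\geq0$.
\begin{itemize}
\item If $n=12a$: $k^l\tk\Delta^a$, $k^l\tk e_a$ and $k^{l+1}e_a$, together with $k^lh^3v_1^{L(a)}b_{N(a)}$ if $a\neq0$, or $k^{l+1}$ if $a=0$.
\item If $n=12a+2$: $k^l\nu\Delta^a$, $k^l\nu e_a$ and $k^{l+1}v_1^2e_a$, together with $k^lh^3v_1^{L(a)+2}b_{N(a)}$ if $a\neq0$, or $k^{l+1}v_1^2$ if $a=0$.
\end{itemize}
\end{lem}
\begin{proof}
The Bockstein sends $x,y,v_1\eta x,\nu y$ to $\nu^2,x^2,\nu^3,v_1\eta x^2$. Among the sporadic classes of even weight, this leaves $\nu$ and $\nu^2y$. On the other classes of even weight, it is given by $\beta(\eta^qv_1^t)=t\eta^{q+1}v_1^{t-1}$ in columns $0$ and $3$, and by $\beta(h^qF)=qh^{q+1}F$ in columns $1$ and $2$. Compare the ranges of $t$ in Theorem~\ref{beaudry}. The map from row $1$ to row $2$ is bijective. The map from row $3$ to row $4$ is bijective with two exceptions. It kills $h^3v_1^tb_{N(a)}$ for $t=L(a)$ and $t=L(a)+2$. In columns $0$ and $3$ it misses $k$ and $kv_1^2$ times each generator.
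\end{proof}

\begin{defn}
A \emph{pair of order $2^c$} is a class $\xi\in H^s(\So,E_{2n}/2^c)$. Its \emph{bottom cell} and \emph{top cell} are the reductions modulo $2$ of $\xi$ and of $\delta_c\xi$.
\end{defn}

A pair is the same as a homotopy class of maps from the complex $\W\xrightarrow{2^c}\W$, in degrees $s$ and $s+1$, to the cochains $C^*(\So,E_{2n})$. Suppose that the cells of a family of pairs form a basis of $\bH_n^*$. Then the sum of these maps is an equivalence modulo $2$, and so an equivalence by completeness. Each pair then contributes a summand $\W/2^c$ to $H^{s+1}$, and $\theta$ is null-homotopic on the complexes given by invariant pairs.

We build such a family as follows. Lift to $\bH$ each monomial of $E_\infty$ on which $\beta$ is non-zero, and regard it as a pair of order $2$. Call these the \emph{elementary pairs}. It remains to find pairs whose cells are detected by a basis of the homology in Lemma~\ref{bock}.

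\section{The action of the Morava stabilizer group}\label{action}

\subsection{Valuations}
Let $\cO$ be the ring of Laurent series $\sum c_tu_1^t$ over $\W[1/2]$ that converge on the annulus $0<\ord u_1\le2/3$. It contains $(u^4c_4)^{-1}$. For $0<s\le2/3$, it has the multiplicative valuation
\[
\val_s\Big(\sum c_tu_1^t\Big)=\min_t\,(\ord c_t+ts).
\]
We give $\cO$ the topology defined by these valuations, and extend them to $u^{-n}\cO$ by $\val_su=0$. The \emph{leading form} of an element is its class modulo elements of larger valuation. By \cite[Section 3.3]{B2}, an element $g$ of $\Sg$ acts by
\begin{equation}\label{act}
g(u)=t_0u,\qquad g(u_1)=t_0u_1+\frac{2t_1}{3t_0},
\end{equation}
where $t_0,t_1\in E_0$, and $t_0\equiv1$ modulo $(2,u_1)$ on the $2$-Sylow subgroup. So $\Sg$ acts on $u^{-n}\cO$, preserves each $\val_s$, and fixes every $C_3$-invariant leading form.

Suppose that $\phi$ is a $1$-cocycle that vanishes on $G_{24}$, and that $\phi(\alpha)$ and $\phi(\pi)$ have the same $C_3$-invariant leading form $F$. Since $G_{24}$, $\alpha$ and $\pi$ generate, it follows that $\val_s(\phi(g)-\chi(g)F)>\val_sF$ for all $g$. We then say that $\phi$ has leading form $\chi F$. In the same way, a lower bound for $\val_s\phi(\alpha)$ and $\val_s\phi(\pi)$ holds for all values of $\phi$.

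\subsection{Estimates}
\begin{lem}\label{generators}
Let $g$ be $\alpha$ or $\pi$. Then $g(u_1)\equiv-u_1$ modulo $(4,u_1^4)$, and in $\W[\![X]\!]$
\[
g\Delta/\Delta\equiv9+2X+X^2\mod(16,4X,2X^2,X^3).
\]
Further, $gc_4/c_4=1+16\kappa$, where $\kappa$ has leading form $X^{-1}$ for all $s\le2/3$.
\end{lem}
\begin{proof}
Since $g$ commutes with $C_3$, both $t_0$ and $g(u_1)/u_1$ are series in $X$. By \cite[Proposition 3.3.1]{B2},
\[
t_0\equiv1+2\omega+X\mod(4,2u_1^2,u_1^9),\qquad t_1\equiv\omega^2u_1\mod(2,u_1^3).
\]
So the constant term of $g(u_1)/u_1$ is $1+2\omega+2\omega^2=-1$ modulo $4$, and $gX\equiv-X+X^2$ modulo $(4X,2X^2,X^3)$. Modulo this ideal, $(1-gX)/(1-X)$ and its cube are both $1+2X+X^2$, and $t_0^{-12}$ is congruent to its constant term. The constant term of $t_0^2$ is $-3$ modulo $8$, so that of $t_0^{-12}$ is $9$ modulo $16$. This gives the formula for $\Delta$. By \cite[Lemma 5.2.2]{B2}, $gc_4-c_4=16u_1u^{-4}\phi(X)$ for a series $\phi$ with $\phi(0)\equiv1$ modulo $2$. So $\kappa=\phi/9(X+8)$.
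\end{proof}

For $n$ even, let $w_n=c_4^{n/4}$ if $4\mid n$, and $w_n=c_6c_4^{(n-6)/4}$ otherwise. Writing $d$ for the coboundary, define $1$-cocycles on $\Sg$ by
\[
\lambda_a=\frac{d\Delta^a}{2a},\qquad\sigma_n=\frac{dw_n}{2^{V(n)}},\qquad\lambda_0(g)=\frac12\log\frac{g\Delta}\Delta,\qquad\sigma_0(g)=\frac1{16}\log\frac{gc_4}{c_4},
\]
where $a$ and $n$ are non-zero in the first two formulas. They all vanish on $G_{24}$. Put $s_i=1/(3\cdot2^i)$.

\begin{lem}\label{forms}
\begin{enumerate}[(a)]
\item For all $i\geq0$, $\val_{s_i}\lambda_a\geq1-i$. If $i\le\ord a+1$, the leading form of $\lambda_a$ at $s_i$ is
\[
\chi u^{-12a}\big(2^{-i}X^{2^i}+c\,2^{-i-1}X^{2^{i+1}}\big)
\]
for some $c\in\{0,1\}$. At $s=2/3$ it is $\chi u^{-12a}(4+X)$.
\item The leading forms of $w_n$ and $\sigma_n$ are $v_1^n$ and $\chi v_1^nX^{-1}$ for $s\le1/3$. If $4\mid n$, this holds for $s\le2/3$.
\end{enumerate}
\end{lem}
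\begin{proof}
It suffices to evaluate at $g=\alpha$ and $g=\pi$. Put $D=g\Delta/\Delta-1$. Its leading form is $X^2$ for $s<1/3$, $2X+X^2$ for $s=1/3$, and $8+2X$ for $s=2/3$. For every $a$,
\[
\lambda_a(g)=\Delta^a\sum_{t\geq1}\frac1{2t}\binom{a-1}{t-1}D^t.
\]
At $s_i$, the $t$-th term has valuation at least $2^{1-i}t-\ord t-1$. This is at least $1-i$, with equality only for $t=2^{i-1}$ and $t=2^i$. The coefficient $\binom{a-1}{2^{i-1}-1}$ is odd when $2^{i-1}$ divides $a$. For $i=0$, and for $s=2/3$, only $t=1$ contributes to the leading form. This proves (a).

Since $\val_s(16\kappa)\geq2$, the series for $(1+16\kappa)^b-1$ and $\log(1+16\kappa)$ have the same leading forms as their first terms. This proves (b) when $4\mid n$. For $s\le1/3$, the leading form of $c_6$ is $v_1^6$, and $\val_s(1728\Delta D/c_6^2)=6-6s>4-3s$. So the relation $c_6^2=c_4^3-1728\Delta$ gives $(gc_6/c_6)^2=1+16\kappa'$, where $\kappa'$ has leading form $X^{-1}$. As $c_6\equiv-v_1^6$ is invariant modulo $4$, the quotient $gc_6/c_6$ is the binomial series $(1+16\kappa')^{1/2}$. Hence $gc_6/c_6-1$ has leading form $8X^{-1}$, and (b) follows for $n\equiv2$ modulo $4$.
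\end{proof}

Letting $s$ tend to $0$ shows that $\sigma_n$ has integral coefficients. In the next statement $\chi^p$ is the cochain $\chi$ or $\chi\cup\chi$.

\begin{cor}\label{coeff}
Let $P$ be even and $n=12a-P$. Let $(\phi,M,p)$ be $(w_{-P},P,1)$ or $(\sigma_{-P},P+3,2)$, and write $\lambda_a\cup\phi=u^{-n}\sum c_tu_1^{t-M}$. For all $i\geq0$, we have $\ord c_t\geq1-i$ when $t<3\cdot2^i$. If $i\le\ord a+1$, then $c_{3\cdot2^i}\equiv2^{-i}\chi^p$ modulo $2^{1-i}$.
\end{cor}
\begin{proof}
Multiply the leading forms at $s_i$. This gives the last claim and the inequality $\ord c_t+ts_i\geq1-i$, in which $ts_i<1$ when $t<3\cdot2^i$.
\end{proof}

\section{Computation of the zero row}\label{zero}

Throughout this section $n$ is even.

\subsection{Polar parts}
For $F\in u^{-n}\cO$, let $F_-$ be its polar part, that is, its class modulo power series in $u_1$. The polar parts with coefficients in $\W$ form a torsion-free $\Sg$-module $Q_n$, and $Q_n/2^c=E_{2n}/(2^c,u_1^\infty)$.

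Call a cochain on $\Sg$ \emph{relative} if it comes from a homogeneous cochain on $\Sg/G_{24}$. The cochains $\Delta^a$, $w_n$, $\lambda_a$, $\sigma_n$ and $\chi$ are relative, and so are their cup products and polar parts.

\begin{lem}\label{iota}
For modules $M$ on which $C_2$ acts trivially and $p\le2$, there are natural maps $\iota$ from relative $p$-cochains to $E_1^{p,0}$ that commute with the differentials. A cocycle is sent to a $d_1$-cycle that represents its restriction to $\So$. In degree $1$, $\iota$ is evaluation at $\alpha$, up to sign. With coefficients $\F_2$, both $\iota(\chi)$ and $\iota(\chi\cup\chi)$ are non-zero.
\end{lem}
\begin{proof}
The modules $\Z_2[\![(\So/G_{24})^{p+1}]\!]$ form a resolution of $\Z_2$ that begins with $\mathscr C_0$. The modules $\mathscr C_1$ and $\mathscr C_2$ are projective over $\So/C_2$. So the identity of $\mathscr C_0$ extends to a chain map in degrees at most $2$, which we may choose as stated in degree $1$. The image of $\mathscr C_3$ consists of cycles, hence of boundaries, so relative $2$-cocycles vanish on it. The last claim holds because $\chi=b_0$ and $\chi^2=b_0'$ are non-zero.
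\end{proof}

Let $\phi$ be a relative $p$-cocycle with values in $Q_n/2$. We say that $\phi$ has \emph{label} $N$ if the highest pole of $\iota(\phi)$ is a non-zero multiple of $v_2^N/v_1^{3N-n}$. By Lemma~\ref{iota}, this is the case if the values of $\phi$ have poles of order at most $3N-n$ and the coefficient of $u_1^{n-3N}$ is $\chi^p$.

The class $\partial\phi$ lies in $E_\infty^{p+1,0}$ and is obtained by applying $d_1$ to a lift of $\iota(\phi)$. Put $P=12a-n$. By Theorem~\ref{beaudry}, cocycles with the following labels, one for each, are therefore sent by $\partial$ to a basis of the $v_1$-torsion of the row $q=0$ in weight $n$:
\begin{equation}\label{labels}
\begin{array}{llll}
\text{(D0)}&p=0,&N=4a,&a\neq0,\ \ 0<P\le L(a);\\
\text{(D1)}&p=1,&N=4a+1,&a\neq0,\ \ 0<P+3\le L(a);\\
\text{(D2)}&p=1,&N=4a-2^i,&0\le i\le\ord a,\ \ 3\cdot2^i<P\le3\cdot2^{i+1};\\
\text{(D3)}&p=2,&N=4a+1-2^i,&1\le i\le\ord a,\ \ 3\cdot2^i<P+3\le3\cdot2^{i+1}+3.
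\end{array}
\end{equation}

\subsection{The pairs attached to runs}\label{runs}
Fix $a$ such that $4\le P\le L(a)$. Define $i$ and $i'$ by
\[
3\cdot2^i<P\le3\cdot2^{i+1},\qquad3\cdot2^{i'}<P+3\le3\cdot2^{i'+1}.
\]
Then $i'=i+1$ if $P$ is $3\cdot2^{i+1}$ or $3\cdot2^{i+1}-2$, and $i'=i$ otherwise. Put
\[
\ell=\ord a+1-i\geq1,\qquad\ell'=\ord a+1-i'\geq0,\qquad U=V(P),
\]
and consider the relative cochains
\[
f=(\Delta^aw_{-P})_-,\qquad A=(\Delta^a\cup\sigma_{-P})_-,\qquad B=2^i(\lambda_a\cup w_{-P})_-,\qquad Z=2^{i'}(\lambda_a\cup\sigma_{-P})_-.
\]
Corollary~\ref{coeff}, applied to $i+1$ and $i'+1$, shows that they take values in $Q_n$. Applied to $i$ and $i'$, it gives their highest poles modulo $2$. Whenever they are cocycles modulo $2$, their labels are
\[
4a,\qquad4a+1,\qquad4a-2^i,\qquad4a+1-2^{i'}.
\]
Let $\gamma$ be the odd part of $a$, and read $\gamma2^\infty$ as $0$ when $a=0$. The Leibniz rule gives
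\begin{equation}\label{koszul}
df=\gamma2^\ell B+2^UA,\qquad dA=\gamma2^{\ell'}Z,\qquad dB=-2^{U+i-i'}Z.
\end{equation}
We obtain the following pairs. They are invariant, since the cochains are defined on $\Sg$.
\begin{itemize}
\item If $a\neq0$, the pair $\partial f$ of order $2^{\min(\ell,U)}$, with top cell in degree $2$.
\item If $\ell\le U$ and $\ell'\geq1$, the pair $\partial A$ of order $2^{\ell'}$, with top cell $\partial Z$.
\item If $\ell>U$, the pair $\partial B$ of order $2^{U+i-i'}$, with top cell $\partial Z$.
\end{itemize}
When $a\neq0$ and $\ell'\geq1$, their cells span the same space as $\partial f$, $\partial A$, $\partial B$ and $\partial Z$. When $\ell'=0$ the cells are $\partial f$ and $\partial B$, and when $a=0$ they are $\partial B$ and $\partial Z$. As $a$ varies, this accounts exactly once for every label in \eqref{labels}, with these exceptions:
\begin{equation}\label{left}
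\text{(D0) with }P=2;\qquad\text{(D1) with }P\in\{2,0,-2\};\qquad\text{(D3) with }P+3>3\cdot2^{i+1}.
\end{equation}
The last exception occurs once if $n=12a_0$ or $n=12a_0+2$ with $a_0\neq0$, and not otherwise. It corresponds to $e_{a_0}$ or $v_1^2e_{a_0}$.

\begin{lem}\label{digits}
These pairs have the orders listed in Theorem~\ref{main1}(b).
\end{lem}
\begin{proof}
We have $m=4a-\lceil P/3\rceil$ and $2^i<\lceil P/3\rceil\le2^{i+1}$. So the digits of $m$ in positions $i+1$ to $\ord a+1$ form a run, of length $\ell$. Each run not containing the units digit arises in this way from a unique $a$. Further, $i'=i+1$ exactly when all the digits to the right of the run vanish. The two orders are $2^c$ and $2^{c+i-i'}$, where $c=\min(\ell,U)$. Finally, if $\ord P<\ord a+2$, then $U=V(n)$. Otherwise $P=2^{\ord a+2}$ and $\ell=1$. In both cases $c=\min(\ell,V(n))$.
\end{proof}

\subsection{Small poles}\label{small}
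Let $a\neq0$. For $g=\alpha,\pi$, Lemma~\ref{generators} shows that $g\Delta^a/\Delta^a-1$ lies in the ideal $J=(8,2X,X^2)$ of $\W[\![X]\!]$. Up to a unit,
\[
w_{\pm2}\equiv v_1^{\pm2}(1+4cX^{-1}+8X^{-2})\mod16
\]
for some odd $c$.

Suppose that $n=12a-2$ and let $f=(\Delta^aw_{-2})_-$. Modulo $16$, the polar parts of $J\Delta^aw_{-2}$ are multiples of $8u^{-n}u_1^{-2}$, while $8\sigma_{-2}(g)$ has a pole of order $5$. So $df$ is divisible by $8$, and $df/8$ has label $4a+1$. This gives an invariant pair $\varphi_a=\partial f$ of order $8$. It accounts for the two labels in \eqref{left} with $P=2$, and for Theorem~\ref{main1}(c).

Suppose that $n=12a+2$ and let $f=(\Delta^aw_2)_-/4$. This is integral and reduces to $v_2^{4a+1}/v_1$ modulo $2$. The polar parts of $J\Delta^aw_2$ vanish modulo $16$. So $df$ is divisible by $2$, and $df/2$ has label $4a+1$. This gives an invariant pair of order $2$. Its bottom cell is detected by $\nu\Delta^a$, and its top cell accounts for the label in \eqref{left} with $P=-2$.

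\subsection{The exceptional pair}
Let $n=12a$ with $a\neq0$. Put $r=\ord a$, $L=L(a)$ and $V=V(n)=r+4$. Let
\[
\mu_a=\partial(\eta\Delta^a/v_1)\in\bH^2_n.
\]
This class is detected by $hv_1^Lb_{N(a)}$. By Section~\ref{small}, $\Delta^a/v_1^2$ is invariant in $Q_{n-2}/4$. Hence
\begin{equation}\label{betamu}
\beta\mu_a=\partial(\eta^2\Delta^a/v_1^2),
\end{equation}
which is detected by $h^2v_1^Lb_{N(a)}\neq0$. Note that $\delta_1\mu_a=\eta\beta_{4a}$.

Let $\cP\subset Q_n/4$ be the span of $u^{-n}u_1^{-1}$ and $2u^{-n}u_1^{-2}$. It is a submodule by \eqref{act}. Its composition factors are $\F_4(n+1)$ and $\F_4(n+2)$, so it has no $C_3$-invariants. Its $2$-torsion $\cP[2]$ is the part of $Q_n/2$ killed by $v_1^2$.

\begin{prop}\label{exceptional}
There is a pair $\xi_a\in H^2(\So,E_{2n}/2^V)$ whose cells account for the two labels of weight $n$ in \eqref{left}, and which satisfies
\[
\theta\xi_a=2^{V-1}\mu_a.
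\]
The integral class $\te_a=\delta_V\xi_a$ reduces to $e_a$ modulo $(2,v_1)$, up to a unit, and $\theta\te_a=\eta\beta_{4a}$.
\end{prop}

We break the proof into three steps.

\begin{proof}
\emph{Step 1: the construction.} Let $B$ and $Z$ be the cochains of Section~\ref{runs} for the integer $a+2^r$. There $P=2L$, $i=r+1$, $i'=r+2$ and $U=V$, so $dB=-2^{V-1}Z$. Apply Corollary~\ref{coeff} to $i'$ and to $i$. Modulo $2$, the cochain $Z$ has a pole of order $3$ with coefficient $\chi^2$. Modulo $4$, it has a pole of order $L+3$ with coefficient $2\chi^2$.

Let $A_0=(\Delta^a\cup\sigma_0)_-$, so that $dA_0=2a(\lambda_a\cup\sigma_0)_-$. At $s=2/3$, the leading form of $\lambda_a\cup\sigma_0$ is $\chi^2u^{-n}(4X^{-1}+1)$, of valuation $0$. So the coefficients of $u_1^{-1},u_1^{-2},u_1^{-3},u_1^{-4}$ in $dA_0$ are divisible by $2^{V-2},2^{V-1},2^{V-1},2^V$, and all the others by $2^{V+1}$. The coefficient of $u_1^{-3}$ is $2^{V-1}\chi^2$ modulo $2^V$.

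In $d(A_0+B)$, the two poles of order $3$ cancel modulo $2^V$. So modulo $2^V$ this cochain takes values in $2^{V-2}\cP$. Since $\cP$ has no $C_3$-invariants, $\iota(A_0+B)$ is a $d_1$-cycle modulo $2^V$. Let $\xi\in H^1(\So,Q_n/2^V)$ be its class, and put $\xi_a=\partial\xi$.

Modulo $2^{V+1}$, the values of $d(A_0+B)$ lie in the submodule spanned by $2^{V-2}u_1^{-1}$, $2^{V-1}u_1^{-2}$ and the $2^Vu_1^{-t}$ with $t\le L+3$, all multiplied by $u^{-n}$. On this submodule, the coefficient of $2^Vu_1^{-L-3}$ is an equivariant map to $\F_4$, because $L+3\geq9$. It sends $d(A_0+B)$ to $\chi^2$. So $z=d_1\iota(A_0+B)/2^V$, reduced modulo $2$, has a pole of order exactly $L+3$. This is the missing label of type (D3), and $\partial z\equiv e_a$ modulo $v_1$, up to a unit. The bottom cell of $\xi_a$ is $\partial A_0+\partial B$. Here $\partial B$ is already accounted for, and $A_0$ has the missing label $4a+1$.

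\emph{Step 2: the form of $\theta\xi$.} Modulo $2^{V-2}\cP$, the class $\xi$ extends to $\Sg$. So $\theta\xi$ is the image of a class $\mu'\in H^1(\So,\cP)$. By Lemma~\ref{residue}(a), the image of $\mu'$ in $H^1(\So,\cP/\cP[2])$ is a multiple of $\eta\Delta^a/v_1$. That multiple lifts modulo $4$, so it is zero by \eqref{betamu}. Hence $\mu'$ comes from $H^1(\So,\cP[2])$, which is spanned by $\eta\Delta^a/v_1$ and $\nu\Delta^a/v_1^2$. The second class vanishes in the cohomology of $Q_n/2$, as it is the product of $v_1\nu=0$ and $\Delta^a/v_1^3$. Therefore
\[
\theta\xi=2^{V-1}c\,\eta\Delta^a/v_1
\]
for some $c\in\F_4$. Once we know that $c\neq0$, we rescale $\xi$ so that $c=1$, and the proposition follows.

\emph{Step 3: $c\neq0$.} The resolution is one of $\So/C_2$-modules, so $e$ and $z$ define classes on $\So/C_2$. Let $A_4'=G_{24}'/C_2$, and let $\mathbb V\cong C_2\times C_2$ be its Sylow subgroup.

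We claim that $e$ restricts non-trivially to $H^3(\mathbb V,\F_2)$. Restricting the resolution gives a spectral sequence converging to $H^*(\mathbb V,\F_2)$, whose $p$-th column is the cohomology of $\mathbb V$ with coefficients in the continuous functions from $\So/F_p$ to $\F_2$. Invert the non-zero elements of $H^1(\mathbb V,\F_2)$. This kills the cohomology of modules induced from proper subgroups. For $p\le2$ there is no fixed point of $\mathbb V$ on $\So/F_p$, so these columns vanish. For $p=3$ there is a fixed point, so the constant function $1$ remains non-zero. It represents $e$, and the claim follows.

Suppose that $c=0$. Then the class of $z$ in $H^2(\So,Q_n/2)$ is invariant. It lies in $\cF^2$, so it vanishes on $G_{24}$, and therefore also on $G_{24}'$. Consider the five-term exact sequence of $C_2\to G_{24}'\to A_4'$. It shows that the restriction of $z$ to $A_4'$ has the form $\varpi F$, where $\varpi\in H^2(A_4',\F_2)$ is the extension class and $F\in H^0(A_4',Q_n/2)$. So $\partial z$ restricts to $\varpi\,\partial F$. Modulo $v_1$, the class $\partial F$ lies in $H^1(A_4',\F_4)=0$, while $\partial z$ is a non-zero multiple of $v_2^{4a}e$. This contradicts the claim.
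\end{proof}

From now on we take $e_a$ to be the reduction of $\te_a$. This amounts to replacing the source of (D3) by a lift of $v_1^{L+3}z$, so Theorem~\ref{beaudry} is unaffected.

\subsection{The $v_1$-periodic pairs}\label{periodic}
The rest of the row $q=0$ is spanned by the $v_1$-multiples of $1$, $b_0$, $b_1$, $b_0'$, $b_1'$ and $e_0$. The cocycles $\sigma_4/v_1$ and $\chi\cup\sigma_4/v_1$ modulo $2$ are defined on $\Sg$. They represent $b_1$ and, modulo $v_1$, $b_1'$.

\begin{lem}\label{vone}
For $n\geq4$, these six classes in weight $n$ are accounted for by the invariant pairs $w_n$ of order $2^{V(n)}$, and $v_1^n\chi$ and $v_1^{n-3}\chi b_1$ of order $2$.
\end{lem}
\begin{proof}
The top cell of $w_n$ is $\sigma_n$, whose leading term is that of $v_1^{n-3}b_1$. The top cell of $v_1^n\chi$ is $v_1^nb_0'$. Since $\beta$ is $v_1^2$-linear, it remains to show that $\beta(v_1\chi b_1)$ is a non-zero multiple of $v_1^4e_0$.

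Lift $\iota(v_1\chi b_1)$ to $F\in u_1u^{-4}\W[\![X]\!]^\times$. By Lemma~\ref{generators},
\[
(1-\alpha^{-1})\pi^{-1}F\equiv2c\,u_1u^{-4}+c_4\phi\mod4
\]
for a unit $c$ and some $\phi\in\W[\![X]\!]$. Apply $\tr$, which takes values in $c_4\W[\![j]\!]$. We have $\tr(v_2)\equiv v_1^3$ modulo $2$ \cite[Section 5.3]{B2}. The constant term of $\tr\phi$ is $4\phi(0)$ modulo $8$, by \eqref{act}. So $\pi^{-1}d_1F\equiv2c\,c_4$ modulo $(4,j)$, which proves the claim.
\end{proof}

\section{The action of $\pi$ modulo 2}\label{modtwo}

\subsection{The top column}
\begin{lem}\label{einv}
The class $e\in H^3(\So,\Z_2)$ is invariant.
\end{lem}
\begin{proof}
In the ADSS for $\Z_2$, the groups $E_1^{0,3}$ and $E_1^{2,1}$ vanish, and $\cF^2H^3=\Z_2e$ is torsion free. Let $\Gamma$ be the closed subgroup $C_6\times\Z_2$ generated by $C_6$ and $\alpha$. Its two-term resolution $1-\alpha$ on $\Z_2[\![\Gamma/C_6]\!]$ maps to the duality resolution, and this map is the identity on $E_1^{1,2}$. So the kernel of restriction to $\Gamma$ in degree $3$ is $\Z_2e$. Since $\pi$ centralizes $\Gamma$, we get $\theta e\in\Z_2e$. But $\pi$ acts trivially on rational cohomology in degree $3$, because $K$ is orientable. So $\theta e=0$.
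\end{proof}

\begin{prop}\label{top}
The filtration $\cF^3\bH$ is spanned by invariant classes and by the classes $k^l\eta^qv_1^te_a$ with $a\neq0$ and $q,t\in\{0,1\}$. For these,
\[
\theta(k^l\eta^qv_1^te_a)=k^l\,\partial(\eta^{q+2}\Delta^a/v_1^{2-t})\neq0.
\]
\end{prop}
\begin{proof}
The sporadic classes in column $3$ are products of $e$ with $k$, $v_1$, $\eta$ and the classes \eqref{greek}, so they are invariant. So are the multiples $k^l\eta^qv_1^te$. By Proposition~\ref{exceptional} and \eqref{betamu}, the displayed formula for $\theta$ holds for all $q$ and $t$. Its right side is zero if $t\geq2$, and by Lemma~\ref{residue}(c) also if $q\geq2$. Otherwise it is detected by $k^lh^{q+2}v_1^{L(a)+q+t}b_{N(a)}$, which is non-zero.
\end{proof}

\subsection{The other columns}
\begin{prop}\label{lower}
For $p\le2$, every element of $E_\infty^{p,q}$ detects an invariant class of $\bH$.
\end{prop}
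\begin{proof}
Since $v_1$ and $k$ are invariant and the groups are finite, it suffices to treat generators modulo $v_1E_\infty$, for $q\le3$. For $p=0$, use $\eta$ and the classes \eqref{greek}. Note that the sporadic classes killed by $v_1$ lift in this way to classes on $\Sg$ that are killed by $v_1$.

\emph{Column $1$, with $N=0$ or $N=N(a)$.} We construct classes $c_q$ on $\Sg$ whose restrictions lie in $\cF^1$, are detected by $h^qb_N$ modulo $v_1$, and satisfy $v_1c_q\equiv\eta c_{q-1}$ modulo $\cF^2$. Let $c_0$ be $\chi$ or $v_1^{-L(a)}d\Delta^a$. By Lemma~\ref{generators}, $c_0\equiv v_2^N\chi$ modulo $v_1$ on $\Sg$.

Suppose that $\eta c_{q-1}$ vanishes modulo $v_1$ on $\Sg$, and write $\eta c_{q-1}=v_1c_q$. After subtracting sporadic classes killed by $v_1$, we may assume that $c_q$ restricts into $\cF^1$. The kernel of $v_1$ on $E_\infty^{1,q}$ consists of multiples of $v_1$, so $c_q$ has the required properties. By Lemma~\ref{residue}(b), this produces $c_1$. Since the weight is even, we may take $c_2=\beta c_1$.

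To produce $c_3$, note that $\nu c_1$ lies in $\cF^2\bH^3$ and has weight congruent to $2$ modulo $3$. The $\F_4[v_1]$-generators of $\cF^2\bH^3$ have weights divisible by $3$. So $\nu c_1$ is divisible by $v_1^2$, and so is $\nu c_2=\beta(\nu c_1)$. Now work modulo $v_1$ and use Lemma~\ref{residue}. On $\So$ we get $v_2\eta^3c_2=\nu^3c_2=0$. The class $\eta c_2$ is a multiple of $v_2^N\eta e$, and $\eta^3e\neq0$, so $\eta c_2=0$ on $\So$. It then vanishes on $\Sg$, since $H^3(\So,\F_4(1))=0$. This produces $c_3$.

\emph{Column $1$, with $N=1$.} After inverting $v_1$, the module $\bH$ is spanned by the multiples by powers of $\eta$ and $v_1^{\pm1}$ of the invariant classes $1,\chi,b_1,\chi^2,\chi b_1,e$. So the image of $\theta$ is $v_1$-torsion. By Theorem~\ref{beaudry} there is no $v_1$-torsion in weight $3$. Hence $\theta=0$ in this weight.

\emph{Column $2$.} Let $N$ be as in the first case, and let $N'$ be $0$, $1$ or some $N(a')$. The class $b_{N'}$ is invariant and vanishes on $C_6$. By Lemma~\ref{iota}, the product $b_{N'}c_0$ is detected by $b'_{N+N'}$ modulo $v_1$. Further, $v_1b_{N'}c_q\equiv\eta b_{N'}c_{q-1}$ modulo $\cF^3$, and the kernel of $v_1$ on $E_\infty^{2,q}$ consists of multiples of $v_1$. By induction, $b_{N'}c_q$ is detected by $h^qb'_{N+N'}$ modulo $v_1$. The generators of $E_\infty^{2,0}$ have indices $1$, $N(a)+1$ and the even integers. All of these have the form $N+N'$, since $2^{i+1}(3+4t)=2^{i+1}(1+4t)+2^{i+2}$.
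\end{proof}

Consequently, $\theta$ vanishes on $\bH_n^s$ except in the bidegrees of the classes in Proposition~\ref{top}, where it has rank one. We choose all the elementary pairs to be invariant, with the exception of the pairs $k^l\eta v_1e_a$ for $a\neq0$. We include the classes $k^l\mu_a$ among them.

\section{Computation of the cohomology}\label{end}

In the next two subsections $a\neq0$, $L=L(a)$ and $N=N(a)$. Multiplying a pair by $k^l$ multiplies its cells by $k^l$, so we only discuss $l=0$.

\subsection{Weight $12a$}
\begin{lem}\label{kone}
The pair $\tk\,\te_a$ of order $8$ has cells $\tk e_a$ and $ke_a$, and $\theta(\tk\,\te_a)=4k\mu_a$.
\end{lem}
\begin{proof}
We have $\theta(\tk\,\te_a)=\tk\,\delta_1\mu_a$. Lifting to integral cochains, the Leibniz rule gives $\tk\,\delta_1\mu_a=4k\mu_a+\delta_1(\tk\mu_a)$ modulo $8$. The class $\tk\mu_a=\partial(\tk\eta\Delta^a/v_1)$ is zero by Lemma~\ref{residue}(b).
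\end{proof}

\begin{prop}\label{ktwo}
There is an invariant pair $\tk_a$ of order $4$ whose cells are detected by $\tk\Delta^a$ and $h^3v_1^Lb_N$. For $\Xi=\delta_2\tk_a$, the class $\nu\Xi$ restricts to $2k\nu\Delta^a$ on $G_{24}$.
\end{prop}
\begin{proof}
Consider $v_2^{4a-1}\nu^2/v_1\in H^2(G_{24},\cP/\cP[2])$. It lifts to a class $W\in H^2(G_{24},\cP)$, because $H^3(G_{24},\cP[2])=0$. By Lemma~\ref{generators}, $\alpha$ and $\pi$ act on $\cP$ by $-1$. So $K$ acts trivially on the twist of $\cP$ by the character $(-1)^\chi$, and $W$ inflates to a cocycle on $\Sg$ with values in this twist. Regarded as a cochain with values in $\cP$, it has coboundary $2\chi\cup W$. This takes values in $2\cP\cong\F_4(1)$, where it represents $\chi\nu^2=0$. So we may correct $W$ by a cochain with values in $2\cP$ to obtain a cocycle on $\Sg$. Let $\tk_a=\partial W$. Its bottom cell is detected by $\nu^2y\Delta^{a-1}=\tk\Delta^a$.

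On $G_{24}$, we have $2\Xi=\delta_1(\tk\Delta^a)=4k\Delta^a$. Together with \eqref{G24} and $j\nu=0$, this gives the claim about $\nu\Xi$.

The top cell is a $\beta$-cycle, and we claim that it is not a $\beta$-boundary. Otherwise $\Xi=\delta_1(F)+2\Xi'$ for some classes $F$ and $\Xi'$, so that $4\Xi'=2\Xi$. By \eqref{G24}, the restriction of $\Xi'$ to $G_{24}$ is then $k\Delta^a$ times a unit of $\W[\![j]\!]$. But modulo $2$ no such class lies in $E_\infty^{0,4}$. This proves the claim. The top cell is $v_1$-torsion and $E_\infty^{0,4}$ has none, so it lies in $\cF^1$. By Lemma~\ref{bock}, it must be detected by $h^3v_1^Lb_N$.
\end{proof}

\subsection{Weight $12a+2$}
\begin{lem}\label{nuone}
The pair $v_1^2\te_a$ of order $4$ is invariant, and its cells are $v_1^2e_a$ and $\nu e_a$.
\end{lem}
\begin{proof}
The cells are as stated since $\delta_2(v_1^2)=\nu$. Let $\varphi_a$ be the pair of Section~\ref{small}. Then $\mu_a=\eta v_1\varphi_a$ modulo $2$. As $\varphi_a$ is a cocycle modulo $8$, it follows that $\delta_1\mu_a=\eta^2\varphi_a$ modulo $4$. Modulo $4$, we also have $\varphi_a=\partial(\Delta^a/v_1^2)$, which is killed by $v_1^2$. So $\theta(v_1^2\te_a)=v_1^2\delta_1\mu_a=0$.
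\end{proof}

\begin{prop}\label{nutwo}
There is an invariant pair $\xi_a'$ of order $8$ whose cells are detected by $h^3v_1^{L+2}b_N$ and $k\nu\Delta^a$.
\end{prop}
\begin{proof}
The class $v_1^2\Xi\in H^4(\So,E_{24a+4}/4)$ is invariant, its reduction is detected by $h^3v_1^{L+2}b_N$, and $\delta_2(v_1^2\Xi)=\nu\Xi$. Modulo $2$, the class $\Xi$ is the sum of a multiple of $v_1$ and an element of $\cF^2$. So the reduction of $\nu\Xi$ lies in $\cF^3$ and is killed by $v_1$. There are no sporadic classes in $E_\infty^{3,2}$ in this weight. Hence this reduction is a combination of classes
\[
\eta^2v_1^{L(a')}e_{a'}=\beta(\eta v_1^{L(a')+1}e_{a'}).
\]
By Proposition~\ref{top}, it therefore equals $\beta F$ for an invariant class $F\in\cF^3$.

It follows that $v_1^2\Xi+2F$ lifts to a class $\xi'$ modulo $8$, and $2\delta_3\xi'=\nu\Xi+\delta_1F$. On $G_{24}$ this is $2k\nu\Delta^a\neq0$. By \eqref{G24}, the top cell of $\xi'$ is detected by $k\nu\Delta^a$.

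Since $\xi'$ is invariant modulo $4$, we have $\theta\xi'=4F'$ for some $F'\in\bH^4_{12a+2}$. The class $\beta F'$ is $\theta$ of the top cell, and $\theta$ vanishes on $\bH^5_{12a+2}$. So $F'$ is a $\beta$-cycle. The class $\theta(\eta v_1e_a)$ is also a $\beta$-cycle, by Proposition~\ref{top}, and it is detected by $h^3v_1^{L+2}b_N$. By Lemma~\ref{bock}, $F'$ is a combination of $\theta(\eta v_1e_a)$, of $\nu e_a$ and of a $\beta$-boundary. The last two are reductions of integral classes killed by $4$, so they do not contribute to $4F'$. Thus $\theta\xi'=\theta(4c\,\eta v_1e_a)$ for some $c\in\F_4$, and we put $\xi_a'=\xi'-4c\,\eta v_1e_a$. This changes the top cell only by an element of $\cF^3$.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem~\ref{main1}]
Let $n$ be even. Take the elementary pairs and the pairs of Section~\ref{zero}. If $n=12a$, add $k^l\tk_a$ and $k^l\tk\,\te_a$. If $n=12a+2$, add $k^lv_1^2\te_a$ and $k^l\xi_a'$. By Lemma~\ref{bock}, \eqref{labels} and \eqref{left}, the cells of these pairs form a basis of $\bH_n^*$. So the cohomology is finite, with one cyclic summand for each pair. Lemma~\ref{vone} gives (a), Lemma~\ref{digits} gives (b), and Section~\ref{small} gives (c). Propositions~\ref{exceptional} and~\ref{ktwo} and Lemma~\ref{kone} give (d). Lemma~\ref{nuone} and Proposition~\ref{nutwo} give (e). All the other pairs have order $2$.

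If $n$ is odd, the central element $-1$ acts on $E_{2n}$ by $-1$. So the cohomology of both $\So$ and $\Sg$ is killed by $2$.

In either case $\dim\bH_n^s=\rho_s+\rho_{s+1}$, and it remains to count. Let $M=\lfloor m/2\rfloor=\lfloor n/6\rfloor$ and $M'=\lfloor(m-1)/2\rfloor=\lfloor(n-3)/6\rfloor$. Let $\epsilon'$ be $1$ if $4\mid m$ and $0$ otherwise. The tower on $b_{N(a)}$ meets weight $n$ exactly when $N(a)\le m<N(a)+2^{\ord a+1}$, and these $a$ correspond to the occurrences of $01$ in $M$. Treating the other towers of Theorem~\ref{beaudry} in the same way, the dimensions $R_p$ of $E_\infty^{p,0}$ in weight $n$ are
\[
R_0=\epsilon,\quad R_1=2\epsilon+\#_{01}(M),\quad R_2=2\epsilon+\#_{10}(m)+\#_{01}(M'),\quad R_3=\epsilon+\epsilon'+\#_{10}(M').
\]
For any integer, $\#_{01}-\#_{10}$ is its units digit, decreased by $1$ if it is negative. Checking the four residues of $m$ modulo $4$ gives $R_0-R_1+R_2-R_3=0$.

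Let $\bar n\in\{0,\dots,11\}$ be the residue of $n$. For $q\le3$, row $q$ differs from row $0$ in two ways. It has the sporadic classes in columns $0$ and $3$. If $q>\bar n$, it also has one more class in column $1$ and one fewer in column $3$. Let $I=\sum_{\bar n<q\le3}T^q$, and let $S$ be the generating polynomial of the sporadic classes of weight $\bar n$. Then
\[
\sum_s\dim\bH_n^s\,T^s=\frac{\sum_pR_pT^p}{1-T}+\frac{(T-T^3)I+(1+T^3)S}{1-T^4}.
\]
Multiplying by $T/(1+T)$ gives the formula of the theorem, with
\[
C_n=\epsilon'(T^3+T^4+T^5+T^6)+T^2(1-T)I+T(1-T+T^2)S.
\]
The list of sporadic classes in Section~\ref{prelim} now gives the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $n$ be odd. The sequence \eqref{wang} splits because its terms are killed by $2$. Reduction modulo $2$ identifies $H^*(\So,E_{2n})$ with the image of $\beta$ in $\bH^*_n$. By Propositions~\ref{top} and~\ref{lower}, $\theta$ vanishes on this image unless $n=12a+1$ with $a\neq0$ and $s=4l+4$. In that case it has rank one, and it sends $k^l\eta\te_a$ to $k^l\eta^2\beta_{4a}\neq0$.

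Let $n$ be even and $C=C^*(\So,E_{2n})$. The cochains of $\Sg$ are equivalent to the fiber of $\theta:C\to C$. If $n\not\equiv0,2$ modulo $12$, all the pairs in the preceding proof are invariant. So $\theta$ is null-homotopic and the theorem holds. The same is true for $n=0$ and $n=2$. For $n=0$, use the integral classes $1$ and $e$, which span free summands, the pair $\chi$ of order $2$, and the pairs $k^l\tk$ and $k^l\tk e$ of order $8$. For $n=2$, use the pair $v_1^2\chi$ of order $2$ and the pairs $k^lv_1^2$ and $k^lv_1^2e$ of order $4$. By Lemmas~\ref{bock} and~\ref{einv}, these are invariant and complete the elementary pairs to a basis.

Let $n=12a$ with $a\neq0$. The only pairs that are not invariant are $\xi_a$ and the $k^l\tk\,\te_a$. By Proposition~\ref{exceptional} and Lemma~\ref{kone}, $\theta$ maps their complexes to those of the elementary pairs $\mu_a$ and $k^{l+1}\mu_a$. So $\theta$ is the direct sum of a zero map, a surjection $\W/2^V\to\W/2$ in degree $3$, and surjections $\W/8\to\W/2$ in the degrees $4l+7$. The image is spanned by the classes $k^l\eta\beta_{4a}$. The theorem follows in this case.

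Let $n=12a+2$ with $a\neq0$. Write $C\simeq C'\oplus C''$, where $C''$ comes from the pairs $k^l\eta v_1e_a$ and $C'$ from the other pairs, which are invariant. The fiber of $\theta$ is the sum of $C'$ and the fiber of $C''\to C$. The group $H^{4l+5}(C'')\cong\W/2$ is sent to the span of
\[
\delta_1\theta(k^l\eta v_1e_a)=\delta_1(k^l\eta^2\mu_a)=k^l\eta^3\beta_{4a}.
\]
This class is non-zero. Indeed, $k^l\eta^2\mu_a$ is detected by the same element as the bottom cell of $k^l\xi_a'$, so it is not the reduction of an integral class. It is also divisible by $2$, since its reduction is $\theta(k^l\eta^2e_a)=0$. The group $H^{4l+5}(C)$ is the sum of $\W/8$ and of groups killed by $2$. So the class generates $4\W/8$. Thus $H^*(C'')\to H^*(C)$ is injective, and the cohomology of the fiber of $\theta$ in degree $s$ is $H^s(C')\oplus H^{s-1}(C)/\theta H^{s-1}(C'')$. This is the statement of the theorem.
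\end{proof}

\end{document}
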